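\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\w}{\mathbf w}
\newcommand{\tr}{\operatorname{tr}}

\title{Which part of the cohomology of a unitary Shimura variety is exhausted by its subvarieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cohomology of a compact Shimura variety attached to a Hermitian form of signature $(p,q)$ is built from strongly primitive pieces $H^{\lambda,\mu}$, indexed by pairs of partitions. Bergeron showed that the pieces of degree less than $p+q-1$ are detected by restriction to proper Shimura subvarieties. We treat all degrees. For $p\neq q$, the piece $H^{\lambda,\mu}$ is detected in this way if and only if the skew diagram $\mu/\lambda$ meets every row or every column of the rectangle $p\times q$. For $p=q$ we give the answer outside one explicit family. When $\mu/\lambda$ is a rectangle, we show that Venkataramana's sufficient condition for injectivity is necessary, for every subvariety.

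The classes that escape restriction need not vanish on the subvarieties as differential forms. We construct them by iterated theta lifts, in such a way that they do vanish as forms on a Galois conjugate of the variety.
\end{abstract}

\subsection*{Introduction}

\subsubsection*{Unitary Shimura varieties}

Let $F$ be a totally real field, $E/F$ a CM extension, and $V$ an anisotropic Hermitian space over $E$ of dimension $N=p+q\geq3$, with $p,q\ge1$. We assume that $V$ has signature $(p,q)$ at one real place $v_0$ and is positive definite at the others. By the Hasse--Minkowski theorem $F\neq\Q$, so we may fix a second real place $v_1$.

Let $G=\mathrm{Res}_{F/\Q}U(V)$ and let $X$ be its symmetric space. We write $H^*(Sh^0G)$ for the direct limit of the groups $H^*(\Gamma\backslash X,\C)$ over congruence subgroups $\Gamma$.

We use the notation of \cite{Ber}. A pair of partitions $\lambda\subset\mu\subset p\times q$ is \emph{compatible} if $\mu/\lambda$ is a union of rectangles $p_i\times q_i$ ($1\le i\le m$, $m\geq0$) which meet at most at corners. Let $\hat\mu$ be the partition complementary to $\mu$. The Vogan--Zuckerman module $A(\lambda,\mu)$ contributes in its lowest degree a \emph{strongly primitive} subspace $H^{\lambda,\mu}\subset H^*(Sh^0G)$, of Hodge type $(|\lambda|,|\hat\mu|)$. The whole cohomology is a finite direct sum of copies of these pieces. Our results depend on the integers
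$$a=p-(p_1+\dots+p_m),\qquad b=q-(q_1+\dots+q_m),$$
which count the rows and the columns of $p\times q$ missed by $\mu/\lambda$.

\subsubsection*{Arthur's question and restriction to subvarieties}

Arthur \cite{Art} asked whether the primitive cohomology of a Shimura variety below the middle degree comes from smaller Shimura varieties. The most direct attempt is to restrict to subvarieties.

A \emph{Shimura subvariety} is given by a connected reductive $\Q$-subgroup $H\subset G$ and an orbit $Y\subset X$ of $H(\R)$ which is a totally geodesic complex submanifold. It is \emph{proper} if $Y\neq X$. The \emph{stable restriction} $\mathrm{Res}_Y$ is the product, over $g\in G(\Q)$, of the pull-backs by the maps
$$j_g:(H(\Q)\cap g^{-1}\Gamma g)\backslash Y\longrightarrow\Gamma\backslash X,\qquad y\mapsto gy .$$
We say that $H^{\lambda,\mu}$ is \emph{exhausted} if none of its nonzero classes is killed by $\mathrm{Res}_Y$ for all proper $Y$. We call $Y$ \emph{symplectic} if $p=q$ and $Y$ is the Siegel domain of a standard $Sp_{2p}(\R)\subset U(p,p)$.

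\paragraph*{Results of Clozel, Venkataramana and Bergeron}
For holomorphic classes, Clozel and Venkataramana \cite{CV} found a necessary and sufficient condition for the injectivity of $\mathrm{Res}_Y$. For arbitrary classes, Venkataramana \cite{Ven} found a sufficient condition.

Bergeron \cite{Ber} made that condition explicit for $U(p,q)$ and asked which part of the cohomology can be exhausted. His main theorem \cite[Th.~4]{Ber} exhausts the pieces of degree $<p+q-1$. When $p=q$ it reaches all degrees $<3p-2$ by means of a symplectic subvariety. He also showed that one holomorphic piece in the next degree is not exhausted \cite[Prop.~33]{Ber}.

A nonzero holomorphic form on a compact K\"ahler manifold is never exact, and this is why the holomorphic case is understood. A harmonic form of mixed type may have a restriction which is nonzero and exact, and linear algebra does not decide when this happens. For surfaces, the work of Blasius and Rogawski \cite{BR} shows that the Galois action controls the periods of $(1,1)$-classes over curves. The vanishing statement \cite[Th.~31]{Ber} concerns a different map, the restriction followed by a projection to strongly primitive cohomology. Related Lefschetz properties are studied in \cite{Ber2,Cos}.

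\subsubsection*{Statements of the main results}

Symplectic subvarieties exist exactly when $p=q$ and either $p$ is odd or $\det V$ is a norm from $E$ (Lemma \ref{exist}). In every other case we answer Bergeron's question completely.

\begin{thm}\label{main}
Suppose that $p\neq q$, or more generally that there is no symplectic subvariety. For every compatible pair $(\lambda,\mu)$, the piece $H^{\lambda,\mu}$ is exhausted {\bf if and only if} $a=0$ or $b=0$.

For arbitrary $V$, if $a,b\geq1$, then $H^{\lambda,\mu}$ contains a nonzero class whose stable restriction to every proper non-symplectic Shimura subvariety is zero.
\end{thm}

For $p=q$, call $(\lambda,\mu)$ \emph{exceptional} if $a=b=1$, $m\geq2$, and all the $p_i+q_i$ are even.

\begin{thm}\label{main2}
Suppose that symplectic subvarieties exist and that $(\lambda,\mu)$ is not exceptional. Then $H^{\lambda,\mu}$ is exhausted if and only if $a=0$, or $b=0$, or $\mu/\lambda$ is the square $(p-1)\times(p-1)$.
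\end{thm}

In both theorems the sufficiency comes from \cite{Ven,Ber}. The necessity is new, and rests on a statement about individual subvarieties. Let $C_\nu$ be the invariant form on $X$ corresponding to the Schubert class of a partition $\nu$. Put
$$\nu(a,b)=(q^a,b^{p-a}),$$
the union of the first $a$ rows and the first $b$ columns of $p\times q$.

\begin{thm}\label{crit}
Every $H^{\lambda,\mu}$ contains a nonzero class which is killed by $\mathrm{Res}_Y$ for all Shimura subvarieties $Y$ with $C_{\nu(a,b)}|_Y=0$.

If $\mu/\lambda$ is a rectangle or is empty, then for every $Y$ the map $\mathrm{Res}_Y$ is injective on $H^{\lambda,\mu}$ {\bf if and only if} $C_{\nu(a,b)}|_Y\neq0$.
\end{thm}

In the rectangular case the answer is therefore independent of the position of the rectangle. It is the answer found in \cite{CV} for the holomorphic position.

\begin{cor}\label{ball}
\begin{enumerate}
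\item Let $q=1$ and $i+j\leq p$. Then $\mathrm{Res}_Y$ is injective on $H^{i,j}_{\rm prim}(Sh^0G)$ if and only if $\dim_\C Y\geq i+j$.
\item For all $p,q,\lambda,\mu$, the stable restriction to a subvariety of type $U(p,q-1)$ (resp.\ $U(p-1,q)$) is injective on $H^{\lambda,\mu}$ if and only if $a=0$ (resp.\ $b=0$).
\end{enumerate}
\end{cor}

Two points remain open. For exceptional pairs we do not know whether symplectic subvarieties detect the classes of Theorem \ref{main}. For $m\geq2$ and $ab=0$, we do not determine every individual $Y$ for which $\mathrm{Res}_Y$ is injective.

\subsubsection*{Plan of the article}

A cohomological module is described by an ordered list of blocks. Section 1 shows that certain orders force the harmonic forms to vanish pointwise on subvarieties. Section 2 constructs automorphic representations whose blocks come in independently prescribed orders at the real places. The order at $v_1$ is invisible in the component at $v_1$, which is trivial, but the finite part of the representation remembers it. In Section 3 we conjugate the variety so that $v_1$ becomes the noncompact place. The second order then gives the refined Hodge type, and Section 1 applies. The endoscopic classification is not used.

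\section{Refined Hodge types and subvarieties}

\subsection{Cohomological modules and words}

A \emph{word} of signature $(r,s)$ is a sequence $\w=((r_1,s_1),\dots,(r_k,s_k))$ of nonzero pairs of natural numbers with sum $(r,s)$. The \emph{letter} $(r_i,s_i)$ has \emph{size} $n_i=r_i+s_i$. Take a real diagonal matrix whose eigenspaces, in decreasing order of eigenvalues, have these signatures. It defines a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$ for $U(r,s)$, with Levi subgroup $L=\prod U(r_i,s_i)$.

A system of \emph{centres} is a sequence $x=(x_i)$ with
$$x_i\in\Z+\tfrac{r+s-n_i}2,\qquad x_i-x_{i+1}\geq\tfrac{n_i+n_{i+1}}2 .$$
We denote by $A(\w,x)$ the irreducible unitary module of \cite{VZ}, induced from a character of $L$ by means of $\mathfrak q$, whose infinitesimal character is the union of the segments $\{x_i+\frac{n_i-1}2,\dots,x_i-\frac{n_i-1}2\}$. We write $A(\w)$ when this is the infinitesimal character of the trivial representation.

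Let $\w$ have signature $(p,q)$, and let $(P_j,Q_j)$ be the sum of its first $j$ letters. The definitions of \cite[\S1.1]{Ber} give $A(\w)=A(\lambda,\mu)$ with
\begin{equation}\label{dict}
\lambda=\bigcup_j P_j\times(q-Q_j),\qquad \hat\mu=\bigcup_j\,(p-P_j)\times Q_j .
\end{equation}
Every compatible pair comes from a word made of the letters $(p_i,q_i)$, together with $a$ letters $(1,0)$ and $b$ letters $(0,1)$, in some order.

\subsubsection*{Pointwise vanishing}

Write $\C^N=V_+\oplus V_-$ and $\p^+=\mathrm{Hom}(V_-,V_+)=M_{p\times q}(\C)$. Under $K=U(p)\times U(q)$ we have $\bigwedge\p^+=\bigoplus_{\nu\subset p\times q}V(\nu)$. The highest weight vector of $V(\nu)$ is $v(\nu)=\bigwedge_{(i,j)\in\nu}E_{i,j}$.

We say that $\nu$ \emph{vanishes on} a subspace $\m\subset\p^+$ if the orthogonal projection $\bigwedge\p^+\to\bigwedge\m$ kills $V(\nu)$. Equivalently, for every $k\in K_\C$, the matrix entries indexed by $\nu$ are linearly dependent on $k\m$. If $\nu$ vanishes on $\m$, so does every partition containing $\nu$.

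Up to a constant, $C_\nu=\sum\zeta_l\wedge\bar\zeta_l$, where $(\zeta_l)$ is an orthonormal basis of $V(\nu)^*$. On the compact dual $\hat X$ it represents a nonzero multiple of the Schubert class of $\nu$. On $\Gamma\backslash X$ it represents a nonzero multiple of the corresponding Schur polynomial in the Chern classes of the tautological bundle of rank $q$. See \cite[\S1.1]{Ber} for these classical facts.

\begin{lem}\label{point}
Let $f:Z\to\Gamma\backslash X$ be a morphism from a connected smooth projective variety, with $f^*C_\nu=0$ in cohomology. If $\nu\subset\lambda$ or $\nu\subset\hat\mu$, then $f^*$ kills the $A(\lambda,\mu)$-component of the cohomology, in all degrees.
\end{lem}

\begin{proof}
Let $\m$ be the image of a tangent space of $Z$. Then $\nu$ vanishes on $\m$. This is clear if $|\nu|>\dim Z$. Otherwise, the integral of $f^*C_\nu$ against a power of a K\"ahler form is a nonzero multiple of $\int_Z\sum|f^*\zeta_l|^2$, so all the $f^*\zeta_l$ are zero.

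The orthogonal projection $\mathrm{pr}:\bigwedge\p\to\bigwedge(\m\oplus\bar\m)$ is thus an algebra homomorphism which kills $V(\nu)$ and $\overline{V(\nu)}$. By \cite{VZ}, the harmonic forms in question factor through the isotypic subspace $I\subset\bigwedge\p$ of highest weight $2\rho(\mathfrak u\cap\p)$. Evaluating weights on the matrix that defines $\mathfrak q$, we see that every vector of this weight is divisible by a generator of $\bigwedge^{\rm top}(\mathfrak u\cap\p)$. By hypothesis this generator is divisible by a vector of $V(\nu)$ or of $\overline{V(\nu)}$. Hence $\mathrm{pr}(I)=0$, and the harmonic forms pull back to zero.
\end{proof}

\subsection{Shimura subvarieties of $Sh^0G$}

Let $Y$ be a Shimura subvariety. Choose the base point on $Y$, and let $\m\subset\p^+$ be its tangent space. Then $C_\nu|_Y=0$ if and only if $\nu$ vanishes on $\m$. The Lie algebra $\mathfrak h_Y=\m\oplus[\m,\bar\m]\oplus\bar\m$ is semisimple. The next proposition avoids any classification of the subvarieties.

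\begin{prop}\label{hook}
\begin{enumerate}
\item If $Y$ is proper and not symplectic, then $C_{\nu(1,1)}|_Y=0$.
\item If $Y$ is symplectic, then $C_{\nu(1,1)}|_Y\neq0$, and $C_{r\times s}|_Y=0$ whenever $r+s\geq p+2$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Suppose that $\nu(1,1)$ does not vanish on $\m$. There are then $u\in V_-$ and a linear form $\xi\in V_-^\perp$ such that $A\mapsto(Au,\xi A)$ has rank $N-1$ on $\m$. Let $z(t)$ act by $t$ on $V_-$ and trivially on $V_+$. Let $M\subset GL_N(\C)$ be the connected reductive group generated by $\exp\mathfrak h_Y$ and $z(\C^\times)$. Consider the action map
$$M\times V_-\times V_-^\perp\longrightarrow\mathcal Q=\{(u,\xi)\in\C^N\times(\C^N)^*:\xi(u)=0\}.$$
Its differential at $(1,u,\xi)$ has rank at least $N+(N-1)=\dim\mathcal Q$. As $\mathcal Q$ is irreducible, the map is dominant.

An $M$-invariant polynomial in $(u,\xi)$ of bidegree $(k,k)$, with $k\geq1$, vanishes on $V_-\times V_-^\perp$ by invariance under $z$. It therefore vanishes on $\mathcal Q$ and is divisible by $\xi(u)$. By induction it is a scalar multiple of $\xi(u)^k$. Thus $\mathrm{Sym}^k\C^N$ is irreducible under $M$ for every $k$.

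Consequently no nonzero homogeneous polynomial vanishes on a closed $M$-orbit in $\mathbb P^{N-1}$, so $M$ is transitive on $\mathbb P^{N-1}$. By the classical list of such groups \cite{MS,Oni}, $\mathfrak h_Y$ is $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$. In the first case $Y=X$. In the second, $z(t)$ is a symplectic similitude with weights $0$ and $1$, so $V_+$ and $V_-$ are Lagrangian. Then $p=q$, the space $\m$ consists of the symmetric matrices in suitable bases, and $Y$ is symplectic.

2. For independent vectors $u,u'$, the map $A\mapsto(Au,Au')$ has rank $2p-1$ on symmetric matrices. This gives the first claim. Subspaces $U,U'\subset\C^p$ of dimensions $r,s$ meet in dimension at least $2$. So the restrictions of symmetric forms to $U\times U'$ satisfy a linear relation, which gives the second claim.
\end{proof}

\begin{lem}\label{exist}
Let $p=q$. A symplectic Shimura subvariety exists if and only if $p$ is odd or $\det V\in N_{E/F}E^\times$.
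\end{lem}

\begin{proof}
Let $(H,Y)$ be symplectic. Take the Zariski closure of $H(\Q)$ in the $F$-group $U(V)$, and let $\mathbf H$ be its derived group. At $v_0$ the closure is the projection of $H_\R$, whose complex Lie algebra contains $\mathfrak h_Y$ as an ideal. So $\mathbf H$ is a form of $Sp_{2p}$ in its standard representation, and it preserves a nondegenerate alternating form on $V$.

Write this form as $h(x,Jy)$, where $h$ is the Hermitian form and $J$ is conjugate-linear. By Schur's lemma $J^2$ is a scalar $\beta$, which lies in $F^\times$ because it commutes with $J$. Alternation gives $h(x,Jx)=0$ and $h(Jx,Jx)=-\beta h(x,x)$, and shows that $\{x,Jx\}^\perp$ is stable under $J$. Hence $V$ is an orthogonal sum of planes $\langle c_i,-\beta c_i\rangle$. So $\det V\equiv(-\beta)^p$ modulo norms, which is a norm if $p$ is even.

Conversely, under the stated condition there is a $\beta\in F$, positive at $v_0$ and negative at the other real places, with $\det V\equiv(-\beta)^p$. By Landherr's theorem $h\simeq\mathrm{diag}(1_p,-\beta1_p)$. The subgroup of $U(V)$ preserving the standard alternating form in this basis gives a symplectic subvariety.
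\end{proof}

\subsection{Injectivity}

Venkataramana's criterion \cite{Ven} (see \cite[Lemma 13 and proof of Th.~25]{Ber}) reads as follows. \emph{If the class $[\hat Y]\in H^*(\hat X)$ of the compact dual of $Y$ has nonzero restriction to the product of Grassmannians $\hat X_L=\prod\mathbb G_{p_i,q_i}$, then $\mathrm{Res}_Y$ is injective on $H^{\lambda,\mu}$.} We recall the consequences that we need.

\begin{prop}\label{inj}
The map $\mathrm{Res}_Y$ is injective on $H^{\lambda,\mu}$ in the following cases:
\begin{enumerate}
\item $a=0$ and $Y$ is of type $U(p,q-1)$, or $b=0$ and $Y$ is of type $U(p-1,q)$;
\item $m\leq1$ and $C_{\nu(a,b)}|_Y\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Such subvarieties exist: take the stabilizer of a vector of $V$ with the appropriate sign at $v_0$. For $U(p,q-1)$, the class $[\hat Y]$ is, up to sign, the top Chern class of the tautological bundle of rank $p$. If $a=0$, its restriction to $\hat X_L$ is the external product of the top Chern classes on the $\mathbb G_{p_i,q_i}$, which is nonzero. The other case is symmetric.

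2. Here $\hat X_L$ is the Schubert variety of $\nu(a,b)$. By the positivity used in Lemma \ref{point}, the class of $C_{\nu(a,b)}$ is nonzero on $\hat Y$ and pairs nontrivially there with a power of the K\"ahler class of $\hat X$. Hence $[\hat Y]\cdot[\hat X_L]\neq0$.
\end{proof}

\section{Construction of automorphic representations}

Fix an additive character $\psi$ of $\A_F/F$ and a nonzero $\delta\in E$ of trace zero. Fix unitary Hecke characters $\chi_d$ of $E$, depending only on the parity of $d$, which restrict to $\omega_{E/F}^d$ on $\A_F^\times$.

For Hermitian spaces $W,W'$ of dimensions $d$ and $d+n$, these data define a Weil representation $\omega$ of $U(W)\times U(W')$. It is split by $\chi_{d+n}$ over $U(W)$ and by $\chi_d$ over $U(W')$. We follow the conventions of \cite[\S2]{Ich}, which are symmetric in $W$ and $W'$. Local theta lifts are irreducible or zero, by Howe duality \cite{Howe,GT,Min}. From now on $d,n\geq1$.

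\subsection{Real places}

At each real place $v$, let $\iota_v:E\to\C$ be the one of the two embeddings above $v$ for which $(\psi,\delta)$ has the sign of \cite[\S4.1]{Ich}. Changing the sign of $\delta$ if necessary, we assume that $\iota_{v_0}$ is the embedding used to define $X$.

Write $\chi_{d,v}(z)=(z/|z|)^{2e_d}$. In this subsection, centres and weights for $U(W)$ are measured from $e_{d+n}$, and those for $U(W')$ from $e_d$. We consider the integral
\begin{equation}\label{zeta}
\int_{U(W)}\langle\omega(g)\phi,\phi'\rangle\,\overline{\langle\pi(g)y,y'\rangle}\,dg
\end{equation}
on $K$-finite vectors.

\begin{prop}\label{real}
Let $\pi=A(\w,x)$ be a module of $U(W)$ whose letters $(r_i,s_i)$ have sizes $n_i\leq n$. Suppose that $x_i\geq\frac{n+n_i}2$ for $i\leq l$ and $x_i\leq-\frac{n+n_i}2$ for $i>l$. For integers $r_0,s_0$, consider the Hermitian space of signature
$$\sum_{i\leq l}(r_i,s_i)+(r_0,s_0)+\sum_{i>l}(s_i,r_i).$$
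\begin{enumerate}
\item Suppose that $r_0+s_0=n$ and $r_0,s_0\geq0$. Then (\ref{zeta}) converges absolutely and is not identically zero, so the lift of $\pi$ to this space is nonzero. If the lift is unitary, it is $A(\w',x')$, where
$$\w'=\big((r_1,s_1),\dots,(r_l,s_l),(r_0,s_0),(s_{l+1},r_{l+1}),\dots,(s_k,r_k)\big)$$
and $x'=(x_1,\dots,x_l,0,x_{l+1},\dots,x_k)$.
\item Suppose that $r_0+s_0\leq n$, $r_0+s_0\equiv n \pmod 2$ and $\min(r_0,s_0)<0$. Then the lift of $\pi$ to this space is zero.
\end{enumerate}
\end{prop}

For discrete series this description is due to Li \cite{Li1}. We follow his positivity method, as extended in \cite{Sun,HLS}.

\begin{proof}
\emph{Convergence.} Use the standard coordinates $h_1\geq h_2\geq\dots\geq0$ on the positive chamber of $U(W)$, so that $\rho_j=d-2j+1$. The coefficients of $\omega$ are $O(e^{-(d+n)\sum h_j})$. The continuous Langlands parameter of $\pi$ is the half-sum of the positive restricted roots of $L$ \cite[Th.~6.16]{VZ}, and its coordinates are at most $n-1$. The coefficients of $\pi$ are therefore bounded by $e^{\sum(n-1-\rho_j)h_j}$ times a polynomial in $h$. After including the Haar density $O(e^{2\rho(h)})$, the coefficient of $h_j$ in the exponent is at most $\rho_j+(n-1)-(d+n)\leq-2$.

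\emph{Lowest $K$-types.} Put $t_i=r_i-s_i$, also for $i=0$. Let $t$ and $t'$ be the differences of the two entries of the signatures of $W$ and $W'$. The lowest $K$-type $\tau$ of $\pi$ has highest weight with entries
$$x_i\pm\tfrac12\Big(\sum_{1\le j<i}t_j-\sum_{j>i}t_j\Big).$$
The sign is $+$ on the $r_i$ positive coordinates of the $i$-th letter, and $-$ on its $s_i$ negative coordinates. Subtract $(t'/2;-t'/2)$. The entries become $x_i\mp u_i$, where
$$u_i=\frac{t_i+t_0}2+\sum_{i<j\leq l}t_j\quad(i\leq l),\qquad u_i=\frac{t_0-t_i}2-\sum_{l<j<i}t_j\quad(i>l).$$
The inequalities on the centres give $|u_i|\leq|x_i|$. So these entries are $\geq0$ for $i\leq l$ and $\leq0$ for $i>l$.

Apply the same formula to the lowest $K$-type $\tau'$ of $A(\w',x')$, and subtract $(t/2;-t/2)$. We get $0$ on the new letter and the same numbers $x_i\mp u_i$ on the others, with positive and negative coordinates exchanged for $i>l$. This is the rule by which $K$-types correspond in the space of joint harmonics \cite[\S1.4]{Paul}: positive entries stay on their side and negative entries change side. Hence $\tau\otimes\tau'$ occurs in that space.

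\emph{Non-vanishing.} Let $\Psi(g)$ be the compression of $\pi(g)$ to $\tau$. Let $\Phi(g)$ be the compression of $\omega(g)$ to a copy of $\tau$ in the joint harmonics. Let $g\in\exp\p_0$.

Sun \cite{Sun} proved that for a cohomological unitary representation, the compression of such a $g$ to the lowest $K$-type is positive definite. So $\Psi(g)$ is positive definite.

The same holds for $\Phi(g)$. Splitting $W'$ into definite parts gives $\omega=\omega_+\otimes\omega_-$, where the factors are sums of lowest, respectively highest, weight modules of $U(W)$. The joint harmonics lie in the product of their spaces of extreme $K$-types. By the Harish-Chandra factorization $g\in P^{\pm}K_\C P^{\mp}$, the compression of $\omega_\pm(g)$ to that space is the action of an element of $\exp(i\mathfrak k_0)$, and so is positive definite.

The function $\tr(\Phi(g)\Psi(g)^*)$ is $K$-bi-invariant, hence everywhere positive. Its integral is a finite sum of integrals (\ref{zeta}). One of these is therefore nonzero, and $\pi$ is a quotient of $\omega$.

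\emph{Identification.} The degree of a $K$-type in $\omega$ is the sum of the absolute values of the entries of its shifted highest weight. Let $\epsilon$ be the vector with entries $1$ on the letters $i\leq l$ and $-1$ on the others. The degree is at least the pairing of the shifted weight with $\epsilon$, and equality holds for $\tau$. Every $K$-type of $\pi$ is obtained from $\tau$ by adding roots of $\mathfrak u\cap\p$, and these pair non-negatively with $\epsilon$. So $\tau$ has minimal degree in $\pi$.

By \cite{Howe}, the lift contains $\tau'$. By \cite{Prz}, it has the infinitesimal character of $A(\w',x')$. An irreducible unitary module with these two properties is $A(\w',x')$ \cite[Prop.~6.1]{VZ}. This proves 1.

\emph{Vanishing.} We use the following inequality of Sun and Zhu \cite[Th.~7.6]{SZ}. If $\pi$ has nonzero lifts to signatures $(r,s)$ and $(r',s')$, with $r+s\equiv r'+s' \pmod 2$ and $r-s\neq r'-s'$, then
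$$r+s+r'+s'\geq2d+|(r-s)-(r'-s')|.$$
Suppose that the lift in 2 is nonzero and that $s_0\leq r_0$. Compare it with the nonzero lift given by 1 for the letter $(0,n)$. We get $r_0+s_0+n\geq r_0-s_0+n$, so $s_0\geq0$, a contradiction. If $r_0\leq s_0$, use the letter $(n,0)$.
\end{proof}

\subsection{Finite places}

At a split place, the lift from $U(W)$ to the larger group $U(W')$ is always nonzero \cite{Min}. The same is true when all the data are unramified \cite[Ch.~5]{MVW}. At a non-split place there are two Witt towers of a given parity, and the \emph{conservation relation} \cite{SZ} says that the dimensions of first occurrence of a representation of $U(W)$ in these towers have sum $2\dim W+2$.

\begin{lem}\label{finite}
Let $v$ be finite and non-split, and let $\pi$ be an irreducible representation of $U(W_v)$. For all but finitely many characters $\eta$ of $E_v^1$, the twist $\pi\otimes(\eta\circ\det)$ has nonzero lifts to both Hermitian spaces of dimension $d+n$.
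\end{lem}

\begin{proof}
If one of these lifts is zero, the conservation relation gives a nonzero lift to a space $W''$ of dimension $<d$. There are finitely many such spaces. Fix one, with Weil representation $\omega$ and Heisenberg representation $\varrho$.

When $g-1$ is invertible, $\omega(g)$ is a scalar multiple of
$$\int_{W_v\otimes W''}\psi\big(\tfrac14\langle(g+1)(g-1)^{-1}y,y\rangle\big)\varrho(y)\,dy,$$
and the scalar is locally constant in $g$ (see \cite{Tho}). Apply this to $g=-k_A$, where $k_A=(1+A)(1-A)^{-1}$ and $A$ lies in a small lattice $\Lambda\subset\mathfrak u(W_v)$. For every smooth vector $\phi$ we get a compactly supported locally constant function $f_\phi$ such that
\begin{equation}\label{weyl}
\langle\omega(k_A)\phi,\phi\rangle=\int f_\phi(y)\,\psi\big(\tr(A\,M(y))\big)\,dy\qquad(A\in\Lambda).
\end{equation}
Here $M(y)\in\mathfrak u(W_v)$ is the moment map. It factors through $W''$, so it is never invertible.

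Shrink $\Lambda$ so that the $k_A$ lie in a compact open subgroup fixing a nonzero vector of $\pi$. If $\pi\otimes(\eta\circ\det)$ is a quotient of $\omega$, there is then a $\phi\neq0$ with $\omega(k_A)\phi=\eta(\det k_A)\phi$ for $A\in\Lambda$.

Let $\varpi$ be a uniformizer of $F_v$. Let $e$ be minimal such that $\eta$ is trivial on the elements congruent to $1$ modulo $\varpi^e$. Suppose that $e$ is large, and put $l=\lceil2e/3\rceil$. On $\varpi^l\Lambda$ we have $\det k_A\equiv1+2\tr A$ modulo $\varpi^e$. Hence $\eta(\det k_A)=\psi(\beta\tr A)$ there, for a scalar $\beta\in\delta F_v$. Since $A\mapsto\det k_A$ is a submersion at $0$, we have $|\beta|\geq c|\varpi|^{-e}$ with $c>0$ independent of $\eta$.

Integrate (\ref{weyl}) over $\varpi^l\Lambda$ against $\psi(-\beta\tr A)$. The left side is nonzero. So $M(y)-\beta\in\varpi^{-l}\Lambda^\perp$ for some $y$, where $\Lambda^\perp$ is the dual lattice. For large $e$ this makes $M(y)$ invertible, a contradiction. Thus $e$ is bounded.
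\end{proof}

\subsection{Iterated theta lifts}

We use four known results. We write $[n]$ for the parameter $|\cdot|^{(n-1)/2}\oplus\dots\oplus|\cdot|^{-(n-1)/2}$.

\begin{itemize}
\item[(T1)] At an unramified place, the lift to $U(W')$ of a representation with standard parameter $\varphi$ has parameter $\chi_d\otimes(\varphi\chi_{d+n}^{-1}\oplus[n])$.
\item[(T2)] The first nonzero global lift of a cuspidal representation in a Witt tower is cuspidal (Rallis). The local components of its irreducible summands are the local lifts.
\item[(T3)] Let $\pi$ be cuspidal on $U(W)$, with zero lift to the spaces below $W'$ in its tower. Suppose that the partial $L$-function $L^S(s,\pi\times\chi_{d+n}^{-1})$ is finite and nonzero at $s=\frac{n+1}2$, and that the local lifts to $U(W')$ are nonzero at the finite places. Suppose that the real places are as in Proposition \ref{real}.1. Then the global lift to $U(W')$ is nonzero.
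\item[(T4)] Let $\pi'$ be cuspidal on $U(W')$. If $L^S(s,\pi'\times\chi_d^{-1})$ has a pole at $s=\frac{n+1}2$, then $\pi'$ has a nonzero global lift to a Hermitian space whose dimension is at most $d$ and of the same parity \cite[Th.~3.1]{JW}, \cite{Wu}.
\end{itemize}

Statement (T3) is the Rallis inner product formula, which is \cite[Th.~1.2]{GQT} for $n\leq d$ and \cite{Li2} for $n>d$. At a finite place, the normalized zeta integral in this formula is nonzero as soon as the local lift is nonzero \cite[\S11]{GQT}. The corresponding point at real places is left open in \cite{GQT}. In our case the real zeta integral is (\ref{zeta}), which is nonzero by Proposition \ref{real}. Normalizing it does not change this, because the complete $L$-function is holomorphic at $\frac{n+1}2$ by \cite[Th.~1.2(ii)]{GQT}, so that no local factor has a pole there.

For each real place $v$, choose a word $\w_v$ having the signature of $V_v$. We assume that all these words have the same sizes $n_1\leq\dots\leq n_k$, \emph{in arbitrary orders}. We label their letters $(r_{i,v},s_{i,v})$ accordingly, so that $i$ is now a label and not a position.

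\begin{prop}\label{glob}
There is an automorphic representation $\pi$ of $U(V)$, with $\pi_v=A(\w_v)$ at every real place, which has the following property.

Let $V'$ be a Hermitian space isometric to $V$ at all finite places. Let $\pi'$ be a cuspidal representation of $U(V')$ with $\pi'_f\simeq\pi_f$. Then $\pi'_v=A(\w'_v)$ at every real place, where the letters $(r'_{i,v},s'_{i,v})$ of $\w'_v$ have sizes $n_i$ and are arranged in the same order as in $\w_v$. Moreover,
\begin{equation}\label{parity}
\sum_{v\mid\infty}s'_{i,v}\equiv\sum_{v\mid\infty}s_{i,v}\pmod2\qquad\text{for every } i .
\end{equation}
\end{prop}

This is what Arthur's multiplicity formula \cite{Art} predicts for a parameter $\bigoplus\xi_i[n_i]$. We prove it directly.

\begin{proof}
\emph{Construction.} Let $x_{i,v}$ be the centres of $A(\w_v)$. Put $\w_v^{(k)}=\w_v$. Obtain $\w_v^{(j-1)}$ from $\w_v^{(j)}$ by deleting the letter labelled $j$ and exchanging the two entries of each letter to its right. Choose Hermitian spaces $W_j$ with the signatures of the $\w_v^{(j)}$, taking $W_k=V$.

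We construct cuspidal representations $\pi_j$ of $U(W_j)$ with two properties.
\begin{itemize}
\item At a real place, $\pi_{j,v}$ has word $\w_v^{(j)}$, and its centres are the $x_{i,v}$ ($i\leq j$) up to a common translation.
\item At almost all places, the parameter of $\pi_j$ is $\bigoplus_{i\leq j}\xi_{i,j}[n_i]$, for unitary Hecke characters $\xi_{i,j}$ of $E$.
\end{itemize}
The space $W_1$ is definite at $v_1$, hence anisotropic. We take $\pi_1$ to be trivial.

Suppose that $\pi_{j-1}$ has been constructed, and put $d=\dim W_{j-1}$ and $n=n_j$. The compact group $\prod_{v\text{ non-split}}E_v^1$ embeds in $E^1\backslash\A_E^1$. So we may choose an automorphic character $\eta_j$ of $U(1)$ with any prescribed restriction to this group. Put $\tilde\pi_{j-1}=\pi_{j-1}\otimes(\eta_j\circ\det)$. We make the following choices.
\begin{itemize}
\item At a real place, the centres of $\tilde\pi_{j-1}$, measured from $e_{d+n}$, are the $x_{i,v}-x_{j,v}$. The required twist is integral, since $x_{i,v}-x_{j,v}+e_{d+n}\in\Z+\frac{d-n_i}2$.
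\item Take a nonempty finite set of non-split finite places containing all those where some of the data ramify. At these places $\eta_j$ is so ramified that Lemma \ref{finite} applies, and that the characters $\xi_i$ below are nontrivial.
\item At the other non-split finite places $\eta_j$ is trivial.
\end{itemize}

Then $\tilde\pi_{j-1}$ has nonzero local lifts to $U(W_j)$ at the finite places, and Proposition \ref{real}.1 applies at the real places. At $v_1$ the new letter is $(n,0)$ or $(0,n)$. So the lifts to smaller spaces in the tower of $W_j$ vanish, by Proposition \ref{real}.2. Finally,
$$L^S(s,\tilde\pi_{j-1}\times\chi_{d+n}^{-1})=\prod_{i<j}\ \prod_{h=0}^{n_i-1}L^S\big(s-\tfrac{n_i-1}2+h,\ \xi_i\big)$$
for nontrivial unitary Hecke characters $\xi_i$. Since $n_i\leq n$, all the arguments are $\geq1$ at $s=\frac{n+1}2$. The value is therefore finite and nonzero. This is the reason for adding the letters by increasing size.

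By (T3) and (T2), the global lift is nonzero and cuspidal. Let $\pi_j$ be an irreducible summand. It is unitary, so Proposition \ref{real} and (T1) give the two properties. A last twist of $\pi_k$ by a character gives $\pi$.

\emph{Descent.} Let $W'_j$ be isometric to $W_j$ at the finite places. Let $\pi'_j$ be cuspidal on $U(W'_j)$, with the same finite part as $\pi_j$. We show by induction on $j$ that each real component of $\pi'_j$ is given by a word with the same sizes and centres as $\pi_{j,v}$, and that these words and the $\w_v^{(j)}$ satisfy (\ref{parity}).

For $j=1$, the representation $\pi'_1$ is trivial by real approximation. The congruence is the product formula for $\omega_{E/F}(\det W_1/\det W'_1)$.

Let $j\geq2$, with $d,n$ as above. By (T1) and the preceding computation, $L^S(s,\pi'_j\times\chi_d^{-1})$ has a pole at $s=\frac{n+1}2$. By (T4), $\pi'_j$ has a nonzero global lift to a space $W'_{j-1}$ of dimension $d-2h$, with $h\geq0$. By (T1), the parameter of $\pi'_j$ then contains $\chi_d[n+2h]$. Since all $n_i\leq n$ for $i\le j$, a comparison of absolute values forces $h=0$. In particular this lift is a first occurrence, and it is cuspidal.

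Write one of its irreducible summands as $\pi'_{j-1}\otimes(\eta_j\circ\det)$. At a finite place, $\pi_{j,v}$ has nonzero lifts to both $W_{j-1,v}$ and $W'_{j-1,v}$, which have dimension $d<d+n$. By the conservation relation these two spaces are isometric. By Howe duality $\pi'_{j-1,v}\simeq\pi_{j-1,v}$. So the induction hypothesis applies to $\pi'_{j-1}$.

At a real place, $\pi'_{j,v}$ is a nonzero unitary lift of $\pi'_{j-1,v}\otimes(\eta_{j,v}\circ\det)$. By the two parts of Proposition \ref{real}, its word is obtained by inserting a letter of size $n$ in the prescribed position and exchanging the entries of the letters to its right. The exchanges $s\mapsto n_i-s$ are the same as for $\pi_j$. So (\ref{parity}) persists for $i<j$. The product formula for $\det W_j/\det W'_j$ gives the sum of the congruences over $i\leq j$, and hence the congruence for $i=j$.
\end{proof}

\section{Stable restriction to Shimura subvarieties}

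\subsection{The conjugate variety}

Choose an orthogonal decomposition $V=V^+\oplus V^-$ over $E$, with $V^+$ positive and $V^-$ negative at $v_0$. Let $T$ be the torus $E^1$, acting by scalars on $V^-$ and trivially on $V^+$. The cocharacter of $T$ attached to $\iota_{v_0}$ makes $(G,X)$ a Shimura datum with a special point. Let $Sh(V)$ be the tower of projective varieties
$$Sh_{K_f}(V)=G(\Q)\backslash X\times G(\A_f)/K_f .$$
Fix $\sigma\in\mathrm{Aut}(\C)$ with $\sigma\iota_{v_0}=\iota_{v_1}$. We need the following case of Langlands's conjugation theorem, proved by Milne and Shih, and of Milne's extension of it to automorphic bundles \cite[Th.~II.4.2 and Th.~III.5.1]{Mil}.

\begin{itemize}
\item[(C)] There is a Hermitian space $V'$, of signature $(p,q)$ at $v_1$ and positive definite at the other real places, with an isometry $V\otimes\A_f\simeq V'\otimes\A_f$ and a $G(\A_f)$-equivariant isomorphism $\sigma Sh(V)\simeq Sh(V')$. This isomorphism identifies the tautological bundles of rank $q$.
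\end{itemize}

Let us explain why the theorem takes this form. The conjugate datum is the twist of $G$ by a torsor under the Serre group, and this torsor is trivialized over $\A_f$. Our cocharacter defines a homomorphism from the Serre group to $T$. Twisting $V$ therefore gives a Hermitian space $V'=V^+\oplus V'^-$, together with the isometry over $\A_f$. The new Hodge cocharacter is that of $T$ attached to $\iota_{v_1}$. It must induce a Cartan involution, and $V^+$ is totally positive. So $V'^-$ is negative at $v_1$ and positive elsewhere.

For a smooth projective complex variety $Z$, \'etale cohomology gives an isomorphism $H^*(Z,\Q_\ell)\simeq H^*(\sigma Z,\Q_\ell)$. Fix an embedding $\Q_\ell\to\C$. We obtain a $\C$-linear isomorphism
$$\gamma:H^*(Z,\C)\longrightarrow H^*(\sigma Z,\C),$$
which is functorial in $Z$. It respects homogeneous polynomials in Chern classes up to nonzero scalars. By (C), the map $\gamma:H^*(Sh(V))\to H^*(Sh(V'))$ is $G(\A_f)$-equivariant and sends $C_\nu$ to a nonzero multiple of $C_\nu$.

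Call two words of signature $(p,q)$ \emph{congruent} if their letters, position by position, have the same sizes and are congruent modulo $2$. Congruent words have the same letters of size $1$.

\begin{prop}\label{key}
Let $\w$ be a word for $(\lambda,\mu)$, and let $\w^\dagger$ be any rearrangement of its letters. There is a nonzero class $\alpha\in H^{\lambda,\mu}$ such that $\mathrm{Res}_Y\alpha=0$ for every $Y$ with the following property:
\begin{itemize}
\item[$(*)$] for each word congruent to $\w^\dagger$, with associated pair $(\lambda',\mu')$, some partition $\nu$ contained in $\lambda'$ or in $\hat\mu'$ satisfies $C_\nu|_Y=0$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Proposition \ref{glob} with $\w_{v_0}=\w$. At the other real places use the letters $(n_i,0)$, arranged at $v_1$ in the order of $\w^\dagger$. Then $\pi_{v_0}=A(\lambda,\mu)$, and $\pi_v$ is trivial at the other real places.

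By Matsushima's formula, $\pi$ gives a copy of $\pi_f$ in the strongly primitive cohomology of type $(\lambda,\mu)$ of $Sh(V)$. The group $G(\A_f)$ permutes the components transitively. So this copy contains a class $\tilde\alpha$, of some neat level $K_f$, whose restriction $\alpha$ to the neutral component is nonzero. We have $\alpha\in H^{\lambda,\mu}$.

The class $\gamma(\tilde\alpha)$ lies in the $\pi_f$-isotypic part of $H^*(Sh(V'))$. Apply Matsushima's formula and Proposition \ref{glob} to $V'$. In (\ref{parity}), only $v_1$ contributes on the left and only $v_0$ on the right. Hence $\gamma(\tilde\alpha)$ is a sum of classes in the components $A(\w')$ with $\w'$ congruent to $\w^\dagger$.

Let $Y$ satisfy $(*)$, and regard $j_g$ as a morphism of projective varieties with target $Sh_{K_f}(V)$. If $j_g^*C_\nu=0$, then $(\sigma j_g)^*C_\nu=0$ in cohomology. Lemma \ref{point}, applied to $\sigma j_g$, gives $(\sigma j_g)^*\gamma(\tilde\alpha)=0$. By functoriality $\gamma(j_g^*\tilde\alpha)=0$, so $j_g^*\alpha=0$.
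\end{proof}

\subsection{Proofs of the main results}

Choose a word $\w$ for $(\lambda,\mu)$ made of the letters $(p_i,q_i)$, of $a$ letters $(1,0)$ and of $b$ letters $(0,1)$.

\begin{proof}[Proof of Theorem \ref{crit}]
Let $\w^\dagger$ begin with the $a$ letters $(1,0)$ and end with the $b$ letters $(0,1)$. Every congruent word begins and ends in the same way. By (\ref{dict}), its partition $\lambda'$ contains $a\times q$ and $p\times b$, hence $\nu(a,b)$. Proposition \ref{key} gives the first assertion. Together with Proposition \ref{inj}.2, it gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $ab=0$, apply Proposition \ref{inj}.1. If $a,b\geq1$, then $\nu(a,b)\supset\nu(1,1)$. By Proposition \ref{hook}, $C_{\nu(a,b)}$ vanishes on every proper non-symplectic $Y$. We take the class given by Theorem \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
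The listed pieces are exhausted, by Propositions \ref{inj} and \ref{hook}.2. Consider a pair which is not listed, so that $a,b\geq1$.

If $a\geq2$ or $b\geq2$, then $\nu(a,b)$ contains $2\times p$ or $p\times2$. By Proposition \ref{hook}, $C_{\nu(a,b)}$ vanishes on every proper $Y$, and Theorem \ref{crit} applies.

There remains the case $a=b=1$, $m\geq2$. As the pair is not exceptional, some $p_i-q_i$ is odd. The sum of all the $p_i-q_i$ is zero. Hence one of the set $\{i\}$ and its complement, say $I$, satisfies
$$\sum_{j\in I}(p_j-q_j)\equiv1\pmod4 .$$
Let $\w^\dagger$ consist of $(1,0)$, then the letters in $I$, then the remaining $(p_j,q_j)$, and finally $(0,1)$. Consider a congruent word, with pair $(\lambda',\mu')$. We have $\lambda'\supset\nu(1,1)$, which gives $(*)$ for proper non-symplectic $Y$.

Congruent letters have the same value of $r-s$ modulo $4$. So the partial sum $(P,Q)$ of this word, taken after the letters in $I$, satisfies $P-Q\equiv2\pmod4$. If $P-Q\geq2$, take $\nu=P\times(p-Q)\subset\lambda'$. If $P-Q\leq-2$, take $\nu=(p-P)\times Q\subset\hat\mu'$. In both cases the sides of $\nu$ have sum at least $p+2$. By Proposition \ref{hook}.2, $(*)$ holds for symplectic $Y$ as well. Proposition \ref{key} finishes the proof.
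\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
For $q=1$, the space $H^{i,j}_{\rm prim}$ is a single piece $H^{\lambda,\mu}$, with $m\leq1$ and $\nu(a,b)=(1^{i+j})$. Here $V(\nu(a,b))=\bigwedge^{i+j}\p^+$, so Theorem \ref{crit} gives 1.

For 2, the partition $1\times q$ vanishes on $M_{p\times(q-1)}(\C)$, and $p\times1$ vanishes on $M_{(p-1)\times q}(\C)$. Apply Theorem \ref{crit} and Proposition \ref{inj}.1.
\end{proof}

\subsection{Examples and applications}

\paragraph*{Restrictions which are exact but not zero}
Let $2\leq p<q$ and $\w=((1,0),(0,1),(p-1,q-1))$. Then $\lambda=(q)$ and $\hat\mu=(1^{p-1})$, so the Hodge type is $(q,p-1)$. Let $Y$ be of type $U(p-1,q)$. Neither $\lambda$ nor $\hat\mu$ vanishes on its tangent space $\m$. So a generic $K$-translate of $\bigwedge^{\rm top}(\mathfrak u\cap\p)$ has nonzero projection to $\bigwedge(\m\oplus\bar\m)$. Since $G(\Q)$ is dense in $G(\R)$, every nonzero harmonic form in $H^{\lambda,\mu}$ has a nonzero restriction to some translate of $Y$. For the class given by Theorem \ref{main}, all these restrictions are nevertheless exact.

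\paragraph*{The bound $3p-2$}
Let $p=q$ be even, and suppose that $\det V$ is not a norm. By Lemma \ref{exist} and Theorem \ref{main}, the pieces with $\mu/\lambda=(p-1)\times(p-1)$ are not exhausted. They have degree $2p-1$. So the bound $3p-2$ in \cite[Th.~4$'$]{Ber} requires the condition of Lemma \ref{exist}. Without it, the optimal bound is $2p-1$.

\paragraph*{Classes of type $(1,1)$ on ball quotients}
Let $q=1$ and $\w=((1,0),(p-2,1),(1,0))$. The proof of Theorem \ref{crit} gives a class of type $(1,1)$ whose image under $\gamma$ has type $(2,0)$. Since $\gamma$ preserves the span of divisor classes, this class is not algebraic. Thus $H^{1,1}$ is not defined over $\Q$ at deep level.

This disagrees with a rationality statement in the introduction of the arXiv version of \cite{BMM} (third remark after the first theorem), which we do not use. It agrees with the known structure of $H^1$ \cite{Liu}, in which characters of all CM types occur. The product of a holomorphic $1$-form with the conjugate of one of a different CM type has type $(2,0)$ on a suitable conjugate variety.

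\end{document}
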